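\documentclass[amsmath,eqsecnum,preprint,pre,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\se}{\mathsf{e}}

\begin{document}

\title{Shear response of aging Brownian liquids:\\ an exact relation and a controlled closure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear stress relaxation function of a liquid is usually obtained from the Green-Kubo relation and a factorization of four-point density correlations. The resulting expression has been carried over, unchanged in form, to liquids that age after a quench. Here we derive the response of an aging Brownian liquid from its equations of motion, assuming neither stationarity nor factorization. We first obtain an exact replacement for the Green-Kubo relation in a periodic cell. It holds for smooth potentials at any density and for any thermal protocol, and involves only pair separations and particle displacements. For $N$ soft particles, with $n\gg1$ of them per interaction volume, we then derive closed equations for the stress under arbitrary thermal and strain histories. They include the first non-Gaussian correction, and we prove that their error over finite times is at most of order $(\ln N)^3/n^2$. At leading order, the squared vertex of the equilibrium theory splits into a thermodynamic and a structural factor. In this limit the previous non-equilibrium expression is off by the ratio of final to initial temperature just after a quench. Later it has the wrong sign at long delays $\tau$, where a cooled repulsive liquid develops a negative $\tau^{-7/2}$ tail.
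\end{abstract}

\maketitle

\section{Introduction}\label{section1}

A central achievement of the equilibrium theory of liquids is that it expresses transport coefficients in terms of microscopic correlations \cite{hansen}. For the shear viscosity, this program led Geszti \cite{geszti}, and N\"agele and Bergenholtz \cite{naegele}, to write the stress relaxation function as an integral over the structure factor and the intermediate scattering function. Glasses and gels, however, are measured while their structure is still evolving, and one needs the corresponding relation for a liquid that ages.

Joaqu\'in-Jaime, Peredo-Ortiz, Medina-Noyola and Elizondo-Aguilera \cite{source} proposed that the equilibrium formula keeps its form. At waiting time $t$ after a quench to temperature $T$, and at delay $\tau$, the contribution of the inter-particle forces would then be
\begin{equation}
\Delta\eta_{\rm st}(\tau;t)=\frac{k_BT}{60\pi^2}\int_0^\infty dk\,k^4\left[\frac{1}{S(k;t)}\frac{\partial S(k;t)}{\partial k}\right]^2\left[\frac{F(k,\tau;t)}{S(k;t)}\right]^2,
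\label{old}
\end{equation}
where $S(k;t)$ and $F(k,\tau;t)$ are the non-equilibrium structure factor and intermediate scattering function. The subscript recalls that aging is treated there as piecewise stationary. Combined with the non-equilibrium self-consistent generalized Langevin equation (NE-SCGLE) theory \cite{nescgle}, Eq.~(\ref{old}) has been used to predict the aging of viscoelastic moduli \cite{peredo}. Its derivation rests on the Green-Kubo relation at the bath temperature, a Gaussian factorization, and a non-equilibrium Wertheim-Lovett relation. The error of these three steps was not estimated.

Other approaches cover parts of the problem. Path-integral response formulas are exact \cite{warren,asheichyk}, but for shear they contain the absolute positions of the particles, which suits a trapped cluster and not a periodic bulk liquid. Mode-coupling constitutive equations treat arbitrary flows, but start from equilibrium at the bath temperature \cite{brader}. Gaussian field theories describe the structure and the stress of quenched or sheared fluids \cite{cook,onuki,fredrickson,kruger}, and Rohwer \emph{et al.} \cite{rohwer} obtained the correlations under both perturbations together. These theories postulate a linear equation for the density. Non-Gaussian density correlations have been calculated by a saddle-point method in the absence of flow \cite{lebon}, and rigorous mean-field estimates are available when the size of the system is comparable to the range of the forces \cite{sznitman,cornalba}.

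The aim of this work is to replace the three steps behind Eq.~(\ref{old}) by statements that follow from the particle dynamics. We begin in Section \ref{section2} with the Green-Kubo relation, for which we derive an exact substitute valid at any density. In Section \ref{section3} we consider dense soft particles. There we obtain a nonlinear constitutive equation that goes one order beyond the Gaussian factorization, with an error bound that grows only logarithmically with the size of the system. Section \ref{section4} extracts from it the corrected form of Eq.~(\ref{old}), namely Eq.~(\ref{new}), and shows that the two differ in magnitude and in sign. Section \ref{section5} summarizes the results and their limits. The proof of the error bound is given in the Appendix.

\section{Exact shear response of an aging liquid}\label{section2}

\subsection{A Brownian liquid under thermal and mechanical protocols.}

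Let us consider $N$ Brownian particles of mobility $\mu$, without hydrodynamic interactions, in a periodic cell of volume $V=L^3$, with $n=N/V$. The pair potential $u(r)$ is an infinitely differentiable function of the vector $\br$. It vanishes for $r\ge1$, which fixes the unit of length. The cell is large enough that a particle interacts with at most one image of any other, and $\br_{ij}$ denotes the separation of particle $i$ from that image of $j$.

The bath temperature $T(t)$ is piecewise continuous and lies between two positive constants. We write $\beta=1/k_BT$ and $D=\mu k_BT$. The imposed deformation is a bounded, piecewise continuous matrix $\Lambda(t)$ of unit determinant. The positions are $\br_i=\Lambda(t)\bx_i$, where the $\bx_i$ live in a fixed periodic cube and obey
\begin{equation}
d\bx_i=\Lambda^{-1}\left[\mu\,\mathbf f_i\,dt+\sqrt{2D}\,d\bW_i\right],\qquad \mathbf f_i=-\sum_{j\ne i}\nabla u(\br_{ij}),
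\label{langevin}
\end{equation}
with independent Wiener processes $\bW_i$. For differentiable $\Lambda$ this is Brownian dynamics in the flow $\dot\Lambda\Lambda^{-1}\br$, and a jump of $\Lambda$ is a step strain. The microscopic and macroscopic shear stresses are
\begin{equation}
\sigma=\sum_{i<j}y_{ij}\,\partial_xu(\br_{ij}),\qquad \Sigma(t)=\langle\sigma(t)\rangle/V.
\label{stress}
\end{equation}

We define the relaxation function as a response. Let $\se$ be the matrix with $\se\,\br=y\,\hat\bx$, and let $\Lambda$ jump from $1$ to $1+\gamma\se$ at time $t$. Then
\begin{equation}
\Delta\eta(\tau;t)\equiv\left.\frac{\partial\Sigma(t+\tau)}{\partial\gamma}\right|_{\gamma=0}.
\label{def}
\end{equation}

\subsection{The non-equilibrium Green-Kubo relation.}

Suppose that at time zero the liquid is in canonical equilibrium at inverse temperature $\beta_I=1/k_BT_I\ge0$, and that it then follows an arbitrary protocol $T(s)$. Let $\bd_i(s)=\br_i(s)-\br_i(0)$ be the displacement of particle $i$, followed continuously across the cell boundaries. Let also $\bd_{ij}=\bd_i-\bd_j$ and $\mathsf H_{ij}=\nabla\nabla u(\br_{ij})$. We shall prove that, for every $N$, $t\ge0$ and $\tau>0$,
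\begin{equation}
\Delta\eta(\tau;t)=G_c(t+\tau)+\frac1V\big\langle\sigma(t+\tau)\,\Theta\big\rangle,\qquad
\Theta=\beta_I\sigma(0)+\sum_i\int_0^{t+\tau}\frac{\bb_i(s)\cdot d\bW_i(s)}{\sqrt{2D(s)}},
\label{exact}
\end{equation}
where the integral is of It\^o type and
\begin{equation}
\bb_i(s)=\begin{cases}
\displaystyle\mu\sum_{j\ne i}\mathsf H_{ij}(s)\,\se\,[\br_{ij}(s)-\bd_{ij}(s)], & s<t,\\[3mm]
\displaystyle\frac1\tau\Big[\se\,\bd_i(t)-\mu(t+\tau-s)\sum_{j\ne i}\mathsf H_{ij}(s)\,\se\,\bd_{ij}(t)\Big], & s>t.
\end{cases}
\label{b}
\end{equation}
The average refers to the \emph{unstrained} liquid. The noise can be read from its trajectories, since $\sqrt{2D}\,d\bW_i=d\br_i-\mu\mathbf f_i\,ds$.

The term $G_c$ measures the sensitivity to the shape of the cell. To define it, take a \emph{reference} liquid that is equilibrated in the sheared cell and stays in it, so that $\Lambda=1+\gamma\se$ at all times, with the same thermal protocol. Its stress at time $s$ is $\gamma G_c(s)+o(\gamma)$. At equilibrium $G_c$ is the static modulus, which also appears in the ordinary Green-Kubo relation \cite{wittmer}. It drops out whenever the stress of a large sample does not depend on the shape of the cell in which it was prepared.

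\subsection{Derivation.}

Following Bismut's method \cite{bismut}, we trade the perturbation for a change of drift. The obvious choice, an affine shift of the whole trajectory, would also change the noise. The two path distributions would then be mutually singular. We therefore shift each particle according to its \emph{initial} position, and make up the difference after the strain.

Let $\br_i(s)$ be the trajectory of the strained liquid, and $\bd_i(t)$ its displacement just before the strain. With $w(s)=(t+\tau-s)/\tau$, define
\begin{equation}
\bz_i(s)=\begin{cases}\br_i(s)+\gamma\,\se\,\br_i(0), & s<t,\\
\br_i(s)-\gamma\,w(s)\,\se\,\bd_i(t), & s>t.\end{cases}
\label{z}
\end{equation}
Replacing $\br_i(0)$ by a periodic image changes $\bz_i$ by a lattice vector of the sheared cell. Hence $\bz$ is a configuration in that cell at all times. It is continuous at $s=t$, because $\br_i(t^+)=(1+\gamma\se)\br_i(t^-)$ makes both lines of Eq.~(\ref{z}) equal to $\br_i(t^-)+\gamma\se\,\br_i(0)$. Finally, $\bz_i(t+\tau)=\br_i(t+\tau)$, so the stress can be calculated from $\bz$.

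The process $\bz$ has the same noise as the reference liquid, and differs from it in two respects. The first is the initial distribution. The map $\br(0)\mapsto\bz(0)$ has unit Jacobian and raises the potential energy by $\gamma\sigma(0)+O(\gamma^2)$. The density of $\bz(0)$ relative to the canonical distribution in the sheared cell is thus
\begin{equation}
1+\gamma\beta_I\sigma(0)+O(\gamma^2).
\label{initial}
\end{equation}
The normalization adds no linear term, since $\langle\sigma(0)\rangle=0$ by reflection symmetry.

The second difference is the drift. For $s<t$, corresponding images satisfy $\br_{ij}=\bz_{ij}-\gamma\se(\br_{ij}-\bd_{ij})$. For $s>t$ they satisfy $\br_{ij}=\bz_{ij}+\gamma w\,\se\,\bd_{ij}(t)$, and the derivative of $w$ adds the velocity $\gamma\se\,\bd_i(t)/\tau$. Expanding the forces gives
\begin{equation}
d\bz_i=[\mu\mathbf f_i(\bz)+\mathbf c_i]\,ds+\sqrt{2D}\,d\bW_i,\qquad \mathbf c_i=\gamma\bb_i+O\big(\gamma^2(1+d_*)^2\big),
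\end{equation}
where $d_*=\max_i\sup_{s\le t}|\bd_i(s)|$.

Since $\bd_i(s)=\bz_i(s)-\bz_i(0)$ for $s\le t$, the extra drift $\mathbf c_i$ is a functional of the past of $\bz$. It is bounded by a constant times $|\gamma|(1+d_*)$. Girsanov's theorem applies to such drifts of linear growth \cite{karatzas}, and states that they multiply the weight of a path by
\begin{equation}
\exp\sum_i\int_0^{t+\tau}\left[\frac{\mathbf c_i\cdot d\bW_i}{\sqrt{2D}}-\frac{|\mathbf c_i|^2}{4D}\,ds\right].
\label{girsanov}
\end{equation}
At fixed $N$ the forces are bounded, so $d_*$ has Gaussian tails and we may expand in $\gamma$ under the average. The product of Eqs.~(\ref{initial}) and (\ref{girsanov}) is $1+\gamma\Theta+o(\gamma)$, and therefore
\begin{equation}
V\Sigma(t+\tau)=\langle\sigma(t+\tau)\rangle_{\rm ref}+\gamma\langle\sigma(t+\tau)\Theta\rangle_{\rm ref}+o(\gamma).
\end{equation}
The coefficients of Eq.~(\ref{langevin}) are smooth in $\gamma$. The first term is thus $\gamma VG_c+o(\gamma)$, and the second average tends to its value in the unstrained liquid. This proves Eq.~(\ref{exact}).

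\subsection{Partial summary.}

Eq.~(\ref{exact}) holds however dense or cold the liquid is. The mean square of its weight is
\begin{equation}
\langle\Theta^2\rangle=\beta_I^2\langle\sigma(0)^2\rangle+N\int_0^{t+\tau}\frac{\langle|\bb_1|^2\rangle}{2D}\,ds,
\end{equation}
where $\bb_1$ involves only particle 1 and its neighbors. By comparison, the weight of Refs.~\cite{warren,asheichyk} is proportional to $\sum_i\int y_i\,dW_i^x$. That weight depends on the choice of periodic images, and its mean square is of order $NL^2$.

At $t=0$ all the $\bb_i$ vanish, and we recover the elementary result
\begin{equation}
\Delta\eta(\tau;0)-G_c(\tau)=(\beta_I/V)\,\langle\sigma(\tau)\sigma(0)\rangle.
\label{GK0}
\end{equation}
Just after a quench, the Green-Kubo relation therefore holds with the \emph{initial} temperature. Using the bath temperature, as in Ref.~\cite{source}, multiplies this contribution by $T_I/T$ at every density.

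\section{Non-equilibrium stress beyond the Gaussian factorization}\label{section3}

To express the stress in terms of density correlations we need a small parameter. We write $u(r)=v(r)/n$ and let $n$ grow at fixed $v$. This is the van der Waals, or Kac, limit of a dense soft liquid. The coupling $\beta v$ is not assumed small, so the structure factor may be far from unity.

\subsection{Time evolution of the density fluctuations.}

Every wave vector will be advected by the flow. That is, $\bk=(\Lambda^{\rm T})^{-1}\bk^0$ with a fixed label $\bk^0\in(2\pi/L)\mathbb Z^3$, and time derivatives are taken at fixed label. We abbreviate $\int d^3k/(2\pi)^3$ by $\int_\bk$, and define
\begin{equation}
\psi_\bk=N^{-1/2}\sum_je^{-i\bk\cdot\br_j}\quad(\bk\ne0),\qquad\psi_0=0.
\end{equation}
In terms of the Fourier transform $\hat v(k)$ of $v$, the force and the stress are
\begin{equation}
\mathbf f_j=-\frac{i}{\sqrt N}\sum_\bq\bq\,\hat v(q)\psi_\bq e^{i\bq\cdot\br_j},\qquad
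\sigma=-\frac12\sum_\bk\frac{k_xk_y}{k}\,\hat v'(k)\,|\psi_\bk|^2.
\label{fourier}
\end{equation}
It\^o's formula then turns Eq.~(\ref{langevin}) into the Fourier form of Dean's equation \cite{dean},
\begin{equation}
d\psi_\bk=-\omega(k)\psi_\bk\,dt-\frac1{\sqrt N}\sum_\bq B(\bk,\bq)\,\psi_\bq\psi_{\bk-\bq}\,dt+dM_\bk,
\label{dean}
\end{equation}
where
\begin{equation}
\omega(k)=Dk^2n\mathcal E(k),\qquad n\mathcal E(k)=1+\beta\hat v(k),\qquad B(\bk,\bq)=\mu\,(\bk\cdot\bq)\,\hat v(q).
\end{equation}
Here $\mathcal E(k)$ is the thermodynamic stability function of Ref.~\cite{source}, evaluated for the mean-field free energy. The noise $dM_\bk=-i\sqrt{2D/N}\sum_je^{-i\bk\cdot\br_j}\,\bk\cdot d\bW_j$ satisfies
\begin{equation}
dM_\bk\,dM_\bq=-2D\,(\bk\cdot\bq)\left[\delta_{\bk+\bq,0}+N^{-1/2}\psi_{\bk+\bq}\right]dt.
\label{noise}
\end{equation}
All of these equations are exact.

\subsection{The constitutive equation and its error.}\label{statement}

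Let us introduce three functions through a closed set of equations. The first, with $S_0=1$ at $t=0$, obeys the known equation of the Gaussian theories \cite{cook,onuki,rohwer},
\begin{equation}
\frac{dS_0(\bk)}{dt}=-2\omega(k)S_0(\bk)+2Dk^2.
\label{S0}
\end{equation}
The second is a triplet structure factor $S^{(3)}(\bk_1,\bk_2,\bk_3)$, defined for $\bk_1+\bk_2+\bk_3=0$. It equals 1 at $t=0$ and obeys
\begin{equation}
\begin{split}
\frac{dS^{(3)}}{dt}=\sum_{(abc)}\Big\{&-\omega(k_a)S^{(3)}-2D\,(\bk_b\cdot\bk_c)\,S_0(\bk_a)\\
&+\big[B(\bk_a,\bk_b)+B(\bk_a,\bk_c)\big]S_0(\bk_b)S_0(\bk_c)\Big\},
\end{split}
\label{S3}
\end{equation}
where the sum runs over the three cyclic permutations of $(123)$. The third vanishes at $t=0$ and obeys
\begin{equation}
\frac{dS_1(\bk)}{dt}=-2\omega(k)S_1(\bk)-2\int_\bq B(\bk,\bq)\,S^{(3)}(-\bk,\bq,\bk-\bq).
\label{S1}
\end{equation}
These equations can be solved one after the other by quadratures. They define the stresses
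\begin{equation}
\Sigma_j(t)=-\frac12\int_\bk\frac{k_xk_y}{k}\,\hat v'(k)\,S_j(\bk;t),\qquad j=0,1.
\label{Sigmaj}
\end{equation}

Our main result is the following theorem. \emph{Let the initial positions be independent and uniform, as at infinite temperature, and let $T(t)$ and $\Lambda(t)$ be arbitrary protocols on an interval $[0,t_m]$. There are constants $c,C>0$, depending only on $v$, $\mu$, $t_m$ and upper bounds for $T$ and $|\Lambda|$, such that if $n\ge2$, $V\ge n^2$ and $\ln N\le cn$, then for all $t\le t_m$}
\begin{equation}
\big|\Sigma(t)-\Sigma_0(t)\big|\le C\,\frac{(\ln N)^2}{n},\qquad
\Big|\Sigma(t)-\Sigma_0(t)-\frac{\Sigma_1(t)}{n}\Big|\le C\,\frac{(\ln N)^3}{n^2}.
\label{bound}
\end{equation}
\emph{Moreover, for any smooth and rapidly decreasing (Schwartz) function $\varphi$ of the label, and for $t+\tau\le t_m$,}
\begin{equation}
\frac1V\sum_\bk\varphi\,\langle\psi_\bk(t+\tau)\psi_{-\bk}(t)\rangle=\int_\bk\varphi\,R\,S_0(\bk;t)+O\Big(\frac{(\ln N)^{3/2}}{n^{1/2}}\Big),\qquad R\equiv e^{-\int_t^{t+\tau}\omega\,ds}.
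\label{ISF}
\end{equation}

The proof is given in Appendix \ref{AppendixA}. It requires neither small strains nor slow aging. It also allows $\mathcal E(k)<0$, so the early stage of spinodal decomposition is included. The errors tend to zero whenever $\ln N\ll\sqrt n$, which permits cells larger than any power of $n$. By Eq.~(\ref{ISF}), the limiting structure factor and intermediate scattering function are $S=S_0$ and $F=RS_0$.

As a check, let us look for stationary solutions without flow. Substitution shows that $S_0=1/n\mathcal E$ and $S^{(3)}=S_0(k_1)S_0(k_2)S_0(k_3)$ solve Eqs.~(\ref{S0}) and (\ref{S3}). Using $\beta\hat vS_0=1-S_0$ in Eq.~(\ref{S1}), and symmetrizing in $\bq\leftrightarrow\bk-\bq$, we find
\begin{equation}
S_1(k)=\tfrac12S_0(k)^2\int_\bq[S_0(q)-1]\,[S_0(|\bk-\bq|)-1].
\end{equation}
These are the convolution form of the triplet function and the first correction to the random phase approximation, both familiar from equilibrium theory \cite{hansen}.

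\section{Non-equilibrium linear viscoelasticity}\label{section4}

\subsection{Expression for $\Delta\eta(\tau;t)$ in terms of $\mathcal E(k)$, $S(k;t)$ and $F(k,\tau;t)$.}

Let the liquid age at rest up to time $t$, so that $S(k;t)$ is isotropic, and let it then receive a step strain $\gamma$. The mode with wave vector $\bk$ after the step had wave vector $\bk+\gamma k_x\hat{\mathbf y}$ before it. By Eq.~(\ref{S0}), the difference between the strained and unstrained structure factors is then multiplied by $R^2=(F/S)^2$ during the delay. The unstrained one carries no shear stress, so for any $\gamma$
\begin{equation}
\Sigma_0(t+\tau)=-\frac12\int_\bk\frac{k_xk_y}{k}\,\hat v'(k)\Big[S(|\bk+\gamma k_x\hat{\mathbf y}|;t)-S(k;t)\Big]\left[\frac{F(k,\tau;t)}{S(k;t)}\right]^2.
\label{step}
\end{equation}
To first order, the first bracket is $\gamma(k_xk_y/k)\,\partial S/\partial k$. The integral of $(k_xk_y/k)^2$ over directions is $4\pi k^2/15$, and $\hat v'=k_BT\,\partial(n\mathcal E)/\partial k$. Hence
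\begin{equation}
\Delta\eta(\tau;t)=-\frac{k_BT}{60\pi^2}\int_0^\infty dk\,k^4\,\frac{\partial[n\mathcal E(k)]}{\partial k}\,\frac{\partial S(k;t)}{\partial k}\left[\frac{F(k,\tau;t)}{S(k;t)}\right]^2.
\label{new}
\end{equation}

In this section the limit $n\to\infty$ is taken before $\gamma\to0$. More precisely, Eq.~(\ref{step}) is smooth and odd in $\gamma$. By Eq.~(\ref{bound}), the ratio $\Sigma(t+\tau)/\gamma$ of the particle system therefore differs from Eq.~(\ref{new}) by $O(\gamma^2)+O((\ln N)^2/n|\gamma|)$.

The two derivatives in Eq.~(\ref{new}) have different origins. The factor $\partial S/\partial k$ measures the anisotropy that the strain creates in the \emph{present} structure. The factor $\partial\mathcal E/\partial k$ converts that anisotropy into stress through the forces. They combine into a square when $n\mathcal E=1/S$, and we then recover the equilibrium formula of Refs.~\cite{geszti,naegele}.

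\subsection{Comparison with the piecewise stationary expression.}

Let us evaluate Eqs.~(\ref{old}) and (\ref{new}) with the same limiting $S$ and $F$. Their difference is
\begin{equation}
\Delta\eta_{\rm st}-\Delta\eta=\frac{k_BT}{60\pi^2}\int_0^\infty dk\,k^4\,\frac{\partial}{\partial k}\Big[n\mathcal E-\frac1S\Big]\frac{\partial S}{\partial k}\Big[\frac FS\Big]^2.
\label{difference}
\end{equation}
It is of first order in the deviation from equilibrium, and it does not decrease with $n$. The Wertheim-Lovett relation, in the form used in Ref.~\cite{source}, reads $S-1=-\beta\hat vS$, which is the same as $n\mathcal E=1/S$. By Eq.~(\ref{S0}), it holds precisely for those modes whose structure factor is not evolving.

Consider now a quench from equilibrium at $T_I$ to a constant $T$, with $t$ counted from the quench. We assume that $1+\beta_I\hat v>0$, and write $S_I=1/(1+\beta_I\hat v)$. Within the theorem, this initial state is prepared by holding the liquid at $T_I$ for a time $t_0$, and letting $t_0\to\infty$ after $n\to\infty$. Indeed, the preparation leaves $S=S_I+(1-S_I)e^{-2\omega_It_0}$, where $\omega_I$ is the rate at $T_I$. The $k$-derivative of the last term tends to zero for $k>0$. Uniformly in $t_0$, it is bounded by $1+1/k$ times a rapidly decreasing function. The limit may thus be taken inside the integrals.

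At $t=0$ we have $\partial_k(1/S)=(T/T_I)\,\partial_k(n\mathcal E)$. It follows that
\begin{equation}
\Delta\eta_{\rm st}(\tau;0)=\frac{T}{T_I}\,\Delta\eta(\tau;0)\qquad\text{for all }\tau.
\label{ratio}
\end{equation}
Two errors combine here. The Green-Kubo step contributes the factor $T_I/T$ found in Eq.~(\ref{GK0}), and the Wertheim-Lovett substitution contributes $(T/T_I)^2$. After a tenfold drop in temperature, Eq.~(\ref{old}) gives one tenth of the response.

\subsection{A negative long-time tail.}

At later waiting times the difference becomes qualitative. Take a nonzero repulsive potential with $v\ge0$ and $\hat v\ge0$, for example the self-convolution of a smooth, non-negative radial function of range $1/2$. Such a liquid is stable at all temperatures. For small $k$ we have $\hat v=v_0-v_2k^2+O(k^4)$, where $v_0=\int v\,d^3r$ and $v_2=\frac16\int r^2v\,d^3r$ are positive.

The solution of Eq.~(\ref{S0}) is $S=S_I-(S_I-1/n\mathcal E)(1-e^{-2\omega t})$. Its expansion is $S=S_I(0)+s_2(t)k^2+O(k^4)$, with
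\begin{equation}
s_2(t)=\beta_Iv_2S_I(0)^2-2Dt\,(\beta-\beta_I)\,v_0S_I(0).
\end{equation}
Since $\omega\ge Dk^2$, the limit $\tau\to\infty$ at fixed $t$ follows by rescaling $k$ with $\tau^{-1/2}$ in Eq.~(\ref{new}) and using dominated convergence. With $D_c=D(1+\beta v_0)$ and $\int_0^\infty x^6e^{-x^2}dx=15\sqrt\pi/16$, we obtain
\begin{equation}
\Delta\eta(\tau;t)=\frac{v_2\,s_2(t)}{16\pi^{3/2}\,(2D_c\tau)^{7/2}}+o(\tau^{-7/2}).
\label{tail}
\end{equation}

For $T=T_I$ this is the known positive mode-coupling tail (see, e.g., Ref.~\cite{liu}). After any cooling quench, however, the amplitude is \emph{negative} for
\begin{equation}
t>t^*=\frac{\beta_Iv_2S_I(0)}{2D(\beta-\beta_I)v_0}.
\end{equation}
For $T_I=\infty$, to which the theorem applies directly, $t^*=0$. Fix then a waiting time $t>0$, a long enough delay and a small enough $\gamma>0$. Eq.~(\ref{bound}) shows that the mean stress of the particle system is negative once $(\ln N)^2/n$ is small enough. Eq.~(\ref{old}) is the integral of a square, so no choice of $S$ and $F$ can reproduce this.

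The effect comes from particle conservation. Cooling deepens the correlation hole around each particle, and the expelled neighbors form a diffuse shell of radius about $\sqrt{D_ct}$. The strain distorts the hole and the shell, which contribute to the stress with opposite signs. Beyond $t^*$ the quadrupole moment of the shell is the larger one, and it controls the late relaxation. Negative values of a generalized modulus also occur in the mode-coupling theory of stress overshoots \cite{zausch}, but there they require a finite strain. Eq.~(\ref{tail}) belongs to the linear response.

\section{Discussion and summary}\label{section5}

We have derived the shear response of an aging Brownian liquid without the three assumptions behind Eq.~(\ref{old}). The Green-Kubo relation is replaced by Eq.~(\ref{exact}), which is exact at every density. The Gaussian factorization is replaced by an expansion in $1/n$, whose first two orders are Eqs.~(\ref{S0})-(\ref{Sigmaj}) and whose error is bounded by Eq.~(\ref{bound}). The Wertheim-Lovett relation is not needed, and the relaxation function becomes Eq.~(\ref{new}).

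The leading order of this expansion coincides with the Gaussian field theory of Refs.~\cite{cook,onuki,fredrickson,kruger,rohwer}, from which Eq.~(\ref{new}) follows by a short calculation. What is added here is its proof from the particle dynamics in large cells, the next order under arbitrary flow and cooling, and the consequences in Eqs.~(\ref{ratio}) and (\ref{tail}).

Let us also state what has not been shown. The potential is smooth, so hard cores are excluded. The term $G_c$ in Eq.~(\ref{exact}) is kept, and we have not proved that it vanishes in the bulk limit at arbitrary density. The bound (\ref{bound}) concerns finite times and does not allow $N\to\infty$ at fixed $n$. In particular, it does not reach dynamic arrest.

For strongly coupled glass and gel formers, Eq.~(\ref{new}) can still be used, with $\mathcal E(k)$ taken from liquid state theory. It requires only quantities that the NE-SCGLE scheme of Ref.~\cite{peredo} already contains, and it has the same equilibrium limit as Eq.~(\ref{old}). In that regime, however, it is an approximation. For hard spheres even the equilibrium formula misses part of the long-time tail \cite{liu}. Its accuracy near arrest remains to be tested, and Eq.~(\ref{exact}) provides an exact reference for doing so.

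\appendix

\section{Proof of the error bounds}\label{AppendixA}

This Appendix proves the theorem of Section \ref{statement}. We work in the coordinates $\bx$ and regard all kernels as functions of the labels $\bk^0$. We write $\ell=\ln N$ and $\|X\|_p=\langle|X|^p\rangle^{1/p}$. The constant $C$ may change from line to line, but is independent of $n$, $V$ and $t\le t_m$.

The comparison with independent particles is a standard device \cite{sznitman}, and an iteration of moment equations is used in Ref.~\cite{cornalba}. Here both are applied to \emph{local} quantities, which is why the volume enters only through $\ell$.

\subsection{Local density fluctuations.}

For a smooth function $g$ supported in a unit ball, let $\psi[g]=n^{-1/2}\big[\sum_jg(\bx_j)-n\int g\big]$. We first show that
\begin{equation}
\|\psi[g]\|_6\le C\sqrt\ell\,\big(\sup|g|+\sup|\nabla g|\big).
\label{local}
\end{equation}
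We use Bernstein's inequality in its moment form \cite{boucheron}. It states that a sum of independent centered variables, each bounded by $b$ and with total variance $s^2$, has $p$-norm at most $C(s\sqrt p+bp)$ for $p\ge2$.

Let $\bar\bx_i$ solve Eq.~(\ref{langevin}) without forces, with the same noise and initial positions. At each time the $\bar\bx_i$ are independent and uniform. Then
\begin{equation}
\frac{d}{dt}(\bx_i-\bar\bx_i)=\frac1n\sum_j\mathbf a(\bx_i-\bx_j),\qquad\mathbf a(\bx)=-\mu\Lambda^{-1}(\nabla v)(\Lambda\bx),
\end{equation}
where $\mathbf a$ is extended periodically. Uniformly in time, it is odd, bounded and Lipschitz, and has a finite range $r_0$. Define $\delta=\max_i|\bx_i-\bar\bx_i|$ and
\begin{equation}
\kappa=\max_i\Big|\frac1n\sum_j\mathbf a(\bar\bx_i-\bar\bx_j)\Big|,\qquad
\nu=\max_i\frac1n\,\#\{j:|\bar\bx_i-\bar\bx_j|\le r_0+2\}.
\end{equation}
As long as $\delta\le1$, only the pairs counted in $\nu$ can interact. Hence $\delta(t)\le\int_0^t(\kappa+C\nu\delta)\,ds$, and Gronwall's inequality gives
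\begin{equation}
\delta(t)\le\Big(\int_0^{t_m}\kappa\,ds\Big)\exp\Big(C\int_0^{t_m}\nu\,ds\Big).
\label{gronwall}
\end{equation}

Given $\bar\bx_i$, the terms of the sums in $\kappa$ and $\nu$ are independent and bounded by $C/n$, with total variance at most $C/n$. The first sum has mean zero, and the second has mean at most $C$. Choose $p=6\ell$, so that the maximum over $i$ costs only a factor $N^{1/p}=e^{1/6}$ in the $p$-norm. Since $\ell\le cn$, Bernstein's inequality gives
\begin{equation}
\|\kappa\|_p\le C\sqrt{\ell/n},\qquad\|\nu\|_p\le C.
\end{equation}
By Minkowski's inequality the time integrals obey the same bounds. By Markov's inequality each exceeds $e$ times its $p$-norm with probability at most $e^{-p}=N^{-6}$. Outside an event of probability $2N^{-6}$, the right side of Eq.~(\ref{gronwall}) is therefore at most $C\sqrt{\ell/n}$. For $c$ small this is less than 1. By continuity $\delta$ never reaches 1, and $\delta\le C\sqrt{\ell/n}$ on all of $[0,t_m]$.

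For the free particles, Bernstein's inequality gives $\|\psi[g]\|_6\le C\sup|g|$. Outside the exceptional event, the interactions change $\psi[g]$ by at most $n^{-1/2}\delta\,\mathcal N\sup|\nabla g|$. Here $\mathcal N$ counts the free particles within distance 2 of the center of the ball, and $\|\mathcal N\|_6\le Cn$. On the exceptional event we use $|\psi[g]|\le2N\sup|g|$, which contributes at most $C\sup|g|$ to the 6-norm. Adding the three contributions proves Eq.~(\ref{local}).

\subsection{Products of density fluctuations.}

For a Schwartz function $\varphi$ of $m-1$ wave vectors, define
\begin{equation}
Q_m[\varphi]=V^{-m/2}\sum_{\bk_1+\dots+\bk_m=0}\varphi\;\psi_{\bk_1}\cdots\psi_{\bk_m}.
\end{equation}
We claim that
\begin{equation}
\langle|Q_m[\varphi]|\rangle\le C\ell^{m/2},\qquad2\le m\le6,
\label{apriori}
\end{equation}
uniformly for $\varphi$ in bounded sets of Schwartz functions. The factors may be taken at different times.

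In terms of the periodic field $\psi(\bx)=V^{-1/2}\sum_\bk\psi_\bk e^{i\bk^0\cdot\bx}$ we have
\begin{equation}
Q_m=\frac1V\int\Phi(\bx_1-\bx_m,\dots,\bx_{m-1}-\bx_m)\prod_{a=1}^m\psi(\bx_a)\,d^3x_a.
\end{equation}
Here $\Phi$ is the Schwartz function whose Fourier transform is $\varphi$. The point $\bx_m$ runs over one cell, and the others over all space. Take a smooth real function $\chi$ supported in the unit ball, with $\int\chi^2=1$, and insert for each factor the identity
\begin{equation}
\psi(\bx)=\int d^3\xi\int_\bp\chi(\bx-\bm\xi)\,e^{i\bp\cdot\bx}\,Z(\bm\xi,\bp),\qquad Z(\bm\xi,\bp)=\psi\big[\chi(\cdot-\bm\xi)\,e^{-i\bp\,\cdot}\big].
\end{equation}
By periodicity, the restriction to one cell can be moved from $\bx_m$ to $\bm\xi_m$. The coefficient of $\prod_aZ(\bm\xi_a,\bp_a)$ is then
\begin{equation}
\frac1V\int\Phi\,\prod_a\chi(\bx_a-\bm\xi_a)\,e^{i\bp_a\cdot\bx_a}\,d^3x_a.
\end{equation}
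The decay of $\Phi$ and integration by parts show that it decreases faster than any power of all the $|\bm\xi_a-\bm\xi_m|$ and $|\bp_a|$. Eq.~(\ref{local}) gives $\|Z\|_6\le C\sqrt\ell\,(1+|\bp|)$. H\"older's inequality now yields Eq.~(\ref{apriori}), the integral over $\bm\xi_m$ cancelling the factor $1/V$.

\subsection{The moment hierarchy.}

From Eqs.~(\ref{dean}) and (\ref{noise}),
\begin{equation}
\begin{split}
\Big[\frac d{dt}+\sum_a\omega(k_a)\Big]\Big\langle\prod_a\psi_{\bk_a}\Big\rangle=
&-2D\sum_{a<b}(\bk_a\cdot\bk_b)\Big\langle\Big[\delta_{\bk_a+\bk_b,0}+\frac{\psi_{\bk_a+\bk_b}}{\sqrt N}\Big]\prod_{c\ne a,b}\psi_{\bk_c}\Big\rangle\\
&-\frac1{\sqrt N}\sum_a\sum_\bq B(\bk_a,\bq)\Big\langle\psi_\bq\psi_{\bk_a-\bq}\prod_{b\ne a}\psi_{\bk_b}\Big\rangle.
\end{split}
\label{moments}
\end{equation}
This also holds when some $\bk_a=0$, since both sides then vanish. Multiply the equation at time $s$ by $V^{-m/2}\varphi_s$, where $\varphi_s=\varphi\exp[-\int_s^t\sum_a\omega(k_a)\,ds']$. Summing over wave vectors, integrating over $s$ and using $N=nV$, we find
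\begin{equation}
\langle Q_m[\varphi]\rangle_t=\langle Q_m[\varphi_0]\rangle_0+\int_0^t\Big\langle Q_{m-2}[\varphi_s^{\rm I}]+\frac{Q_{m-1}[\varphi_s^{\rm II}]+Q_{m+1}[\varphi_s^{\rm III}]}{\sqrt n}\Big\rangle_s\,ds.
\label{hierarchy}
\end{equation}
The three kernels come from the three terms on the right of Eq.~(\ref{moments}), in that order. By convention $Q_0$ is just a number, and $Q_1=0$ because $\psi_0=0$.

These kernels remain in bounded sets of Schwartz functions, uniformly in $s$ and $V$. For $\varphi_s$ this holds because $\omega$ is bounded below and has polynomially bounded derivatives. The kernels $\varphi^{\rm I}_s$ and $\varphi^{\rm II}_s$ arise from multiplication by a polynomial and a Riemann sum $V^{-1}\sum$ over one wave vector. In $\varphi^{\rm III}_s$, the factor $\hat v(q)$ provides the decay in the new variable. By Poisson summation, each Riemann sum differs from its integral by $O(1/V)$, which is $O(n^{-2})$.

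It remains to give the initial values. For nonzero wave vectors, grouping equal particle indices gives
\begin{equation}
\Big\langle\prod_a\psi_{\bk_a}\Big\rangle_0=N^{-m/2}\sum_\pi\frac{N!}{(N-|\pi|)!}\prod_{A\in\pi}\delta_{\sum_{a\in A}\bk_a,0},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ without singletons, and $|\pi|$ is the number of blocks. Each partition leaves $m-|\pi|$ free wave vectors. It therefore contributes $n^{|\pi|-m/2}[\int\varphi+O(1/V)]$ to $\langle Q_m\rangle_0$, the integral running over those wave vectors. Thus $\langle Q_2\rangle_0$ and $\sqrt n\,\langle Q_3\rangle_0$ equal $\int\varphi+O(1/V)$. Likewise, $\langle Q_4\rangle_0$ is the sum over the three pairings up to $O(1/n)$, and $\langle Q_5\rangle_0=O(n^{-1/2})$.

\subsection{Closing the hierarchy.}

We now apply Eq.~(\ref{hierarchy}) repeatedly. Each estimate is uniform over bounded sets of kernels, so it can be inserted in the next one. For $m=3$ and then $m=5$, Eq.~(\ref{apriori}) gives
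\begin{equation}
\langle Q_3\rangle=O(\ell^2/\sqrt n),\qquad\langle Q_5\rangle=O(\ell^3/\sqrt n).
\label{odd}
\end{equation}
For $m=2$, the initial value and the $Q_0$ term form the integrated version of Eq.~(\ref{S0}). Hence
\begin{equation}
\langle Q_2[\varphi]\rangle=\int_\bk\varphi\,S_0+O(\ell^2/n).
\label{Q2}
\end{equation}

For $m=4$, the odd moments contribute $O(\ell^3/n)$ by Eq.~(\ref{odd}), and we insert Eq.~(\ref{Q2}) in the $Q_2$ term. For each pairing of the four wave vectors into $\pm\bk$ and $\pm\bq$, what remains is the integrated version of
\begin{equation}
\Big[\frac d{dt}+2\omega(k)+2\omega(q)\Big]S_0(\bk)S_0(\bq)=2Dk^2S_0(\bq)+2Dq^2S_0(\bk).
\end{equation}
The Gaussian factorization thus follows, with an error estimate:
\begin{equation}
\langle Q_4[\varphi]\rangle=\sum_{\rm pairings}\int_\bk\int_\bq\varphi\,S_0(\bk)S_0(\bq)+O(\ell^3/n).
\label{Q4}
\end{equation}

We return to $m=3$ and insert Eqs.~(\ref{Q2}) and (\ref{Q4}). The noise term of Eq.~(\ref{moments}) gives $-2D(\bk_b\cdot\bk_c)S_0(\bk_a)$, summed cyclically. In the last term, pairing $\bq$ with $\bk_a-\bq$ requires $\bk_a=0$, where $B$ vanishes. The other two pairings set $\bq=-\bk_b$ or $\bq=-\bk_c$. Since $B$ is odd in $\bq$, they give $[B(\bk_a,\bk_b)+B(\bk_a,\bk_c)]S_0(\bk_b)S_0(\bk_c)$. These are the source terms of Eq.~(\ref{S3}), so
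\begin{equation}
\sqrt n\,\langle Q_3[\varphi]\rangle=\int_{\bk_1}\int_{\bk_2}\varphi\,S^{(3)}+O(\ell^3/n).
\end{equation}
Finally, we insert this in the equation for $m=2$. Its two nonlinear terms are equal, because $S^{(3)}$ is unchanged when all wave vectors are reversed. They give the source term of Eq.~(\ref{S1}), and therefore
\begin{equation}
\langle Q_2[\varphi]\rangle=\int_\bk\varphi\,\Big[S_0+\frac{S_1}{n}\Big]+O(\ell^3/n^2).
\label{Q2b}
\end{equation}

By Eq.~(\ref{fourier}), $\sigma/V=Q_2[\varphi]$ with the Schwartz kernel $\varphi=-\frac12k_x\,\partial\hat v/\partial k_y$. Eqs.~(\ref{Q2}) and (\ref{Q2b}) are then the two bounds in Eq.~(\ref{bound}).

To obtain Eq.~(\ref{ISF}), integrate Eq.~(\ref{dean}) from $t$ to $t+\tau$ with its integrating factor, multiply by $\varphi\,\psi_{-\bk}(t)/V$, sum and average. The noise has zero mean given the past. The linear term gives $\langle Q_2[\varphi R]\rangle_t$, to which Eq.~(\ref{Q2}) applies. The nonlinear term is $n^{-1/2}$ times the time integral of a two-time $Q_3$, and is $O(\ell^{3/2}/\sqrt n)$ by Eq.~(\ref{apriori}). This completes the proof.

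\end{document}
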